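\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\OG}{\mathcal{OG}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}{Problem}
\newtheorem{Construction}{Construction}
\newtheorem{Definition}{Definition}

\title{Vertex Stabilisers of Oriented Graphs\\ of Valency Twice a Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

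\begin{document}
\maketitle

\begin{abstract}
Write $\OG(2k)$ for the family of pairs $(\Gamma,G)$ in which $\Gamma$ is a finite connected graph of valency $2k$ and $G$ is a half-arc-transitive group of automorphisms of $\Gamma$. The theory of $\OG(4)$ rests on the classification of its vertex stabilisers, obtained by Maru\v{s}i\v{c} and Nedela in 2001. We classify the vertex stabilisers in $\OG(6)$. They are the concentric $3$-groups extended by binary cyclic codes, and the groups $\Sym(4)^s\times D_8^m\times\Z_2^\ell$. We also classify the vertex stabilisers in $\OG(2p)$ for every prime $p$ that is not the number of points of a projective space, and so for almost all primes. In all these cases the Sylow subgroups have bounded nilpotency class. We show that there is no such bound in $\OG(2k)$ when $k$ is composite.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite simple graph and let $G\leq\Aut(\Gamma)$. If $G$ has one orbit on vertices, one on edges and two on arcs, then $\Gamma$ is called \emph{$G$-oriented}, or $G$-half-arc-transitive. Either arc-orbit orients the edges so that each vertex has $k$ in-neighbours and $k$ out-neighbours, where $2k$ is the valency. The pairs $(\Gamma,G)$ of this kind with $\Gamma$ connected form the family $\OG(2k)$. The group $L$ that a vertex stabiliser $G_\alpha$ induces on the out-neighbours of $\alpha$ is called the \emph{local action}.

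Most of what is known about these graphs concerns $\OG(4)$. A normal quotient analysis of that family was begun in \cite{global}, and Poznanovi\'c and Praeger \cite{PP} completed the description of its basic members. As they point out, one reason for studying $\OG(4)$ is the hope of understanding oriented graphs of larger valency. Their arguments depend on precise information about $G_\alpha$: it has order $2^s$ and is generated by $s$ involutions, which are shifted by an element of $G$. The groups that occur were determined by Maru\v{s}i\v{c} and Nedela \cite{MN}, and are now called concentric groups. Zhou \cite{Zhou} proved that they all occur with $G=\Aut(\Gamma)$.

Much less is known in larger valency. When $L$ is cyclic of prime order, $G_\alpha$ is one of the $p$-groups studied by Glauberman \cite{Gl}; see Poto\v{c}nik and Verret \cite{PV}. Xie and Zhang \cite{XZ} recently used a covering theorem of Spiga \cite{Spiga} to show that, for every $k\geq2$, each vertex stabiliser in $\OG(2k)$ also occurs with $G=\Aut(\Gamma)$. They characterise these groups by the existence of a certain isomorphism between two subgroups of index $k$ (see Lemma~\ref{quad}). It remains to find the groups that have such an isomorphism. To our knowledge this has not been done for any valency greater than $4$.

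In this paper we do so for valency $6$, and for valency $2p$ for almost all primes $p$. The answer involves the following groups. A \emph{cyclic code} of length $n$ over a finite abelian group $Z$ is a subgroup of $Z^n$ invariant under the cyclic shift. Its coordinates are read modulo $n$.

\begin{Definition}\label{defs}
\textup{(a)} Let $p$ be a prime and $s\geq1$. A group $P=\langle a_1,\dots,a_s\rangle$ is a \emph{concentric $p$-group} if $|\langle a_i,\dots,a_j\rangle|=p^{j-i+1}$ whenever $i\leq j$, and the map $a_i\mapsto a_{i+1}$ extends to an isomorphism $\langle a_1,\dots,a_{s-1}\rangle\to\langle a_2,\dots,a_s\rangle$.

\textup{(b)} A cyclic code $\C$ over the multiplicative group $\F_p^\times$ is \emph{admissible} for $P$ if, for each $c\in\C$, the map $a_i\mapsto a_i^{c_i}$ \textup{(}$1\leq i\leq s$\textup{)} extends to an automorphism of $P$. We write $P\rtimes\C$ for the resulting semidirect product.

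\textup{(c)} For a cyclic code $\C$ of length $s+m$ over $\Z_2$, let $W_k(s,m,\C)$ be the group of all elements of $\Sym(k)^s\times\Sym(k-1)^m$ whose sequence of parities lies in $\C$.
\end{Definition}

In (b) the length of $\C$ is unrelated to $s$, so $\C$ need not act faithfully on $P$. We write $D_8$ for the dihedral group of order $8$. Our first main result settles valency $6$.

\begin{Theorem}\label{six}
A group is a vertex stabiliser of a pair in $\OG(6)$ if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item[(a)] $P\rtimes\C$, where $P$ is a concentric $3$-group and $\C$ is an admissible cyclic code over $\{\pm1\}$;
\item[(b)] $\Sym(4)^s\times D_8^m\times\Z_2^\ell$, where $s\geq1$ and $m,\ell\geq0$.
\end{enumerate}
\end{Theorem}

Call a transitive group of prime degree $p\geq5$ \emph{projective} if its socle is $\PSL_d(q)$ with $p=(q^d-1)/(q-1)$. This includes $\Alt(5)$ and $\Sym(5)$, with $(d,q)=(2,4)$.

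\begin{Theorem}\label{prime}
Let $p\geq5$ be a prime. A group is a vertex stabiliser of a pair in $\OG(2p)$ with non-projective local action if and only if it is isomorphic to one of the following, where $s\geq1$ and $m\geq0$:
\begin{enumerate}
\item[(a)] $P\rtimes\C$, where $P$ is a concentric $p$-group and $\C$ is an admissible cyclic code over $\F_p^\times$;
\item[(b)] $W_p(s,m,\C)$, where $p\geq7$ and $\C$ is a cyclic code of length $s+m$ over $\Z_2$;
\item[(c)] $\PSL_2(11)^s\times\Alt(5)^m$ or $M_{11}^s\times M_{10}^m$, where $p=11$;
\item[(d)] $M_{23}^s\times M_{22}^m$, where $p=23$.
\end{enumerate}
\end{Theorem}

Only $O(\sqrt{x})$ primes up to $x$ are degrees of projective groups, and those below $100$ are $5,7,13,17,31$ and $73$. For every other prime $p\geq5$, Theorem~\ref{prime} lists all the vertex stabilisers in $\OG(2p)$. By \cite[Theorem 1.1]{XZ}, which is not used in our proofs, Theorems~\ref{six} and~\ref{prime} therefore also list the vertex stabilisers of the connected half-arc-transitive graphs of valency $6$ and of these valencies $2p$.

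The groups above can be arbitrarily large, but their structure is bounded in the sense of part (a) of the next theorem. Part (b) shows that this depends on the out-valency being prime.

\begin{Theorem}\label{bounded}
\begin{enumerate}
\item[(a)] Let $p$ be an odd prime and let $(\Gamma,G)\in\OG(2p)$. Suppose that the local action is not projective with $d\geq3$. Then the exponent of $G_\alpha$, and the nilpotency classes of its Sylow subgroups, are bounded in terms of $p$.
\item[(b)] Let $k$ be composite, with least prime divisor $r$. Then every extension of one finite elementary abelian $r$-group by another embeds in a vertex stabiliser of a pair in $\OG(2k)$. In particular, the Sylow subgroups of these stabilisers have unbounded class.
\end{enumerate}
\end{Theorem}

We do not classify the stabilisers with projective local action, and for $d\geq3$ we do not prove Theorem~\ref{bounded}(a) either. Such a classification would include the stabilisers of the locally projective arc-transitive graphs of prime valency, which belong to the subject of Trofimov's long series of papers \cite{Trofimov}.

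Our approach is to find, for soluble $L$, an oriented two-way infinite walk whose pointwise stabiliser $S$ is a Hall $p'$-subgroup of $G_\alpha$. Then $G_\alpha$ is generated by $s$ translates of a single group containing $S$ with index $p$. We determine that group, and then the way in which its translates fit together. Shifting generators along a path goes back to Tutte and Sims \cite{Sims}. The use of Thompson's subgroup $J$ follows the work of Weiss on undirected graphs \cite{Weiss}, and we also need the pushing-up theorem of Baumann and Niles. Theorem~\ref{six} does not depend on the classification of finite simple groups.

We construct the walk in Section~\ref{secArcs}. Soluble local actions are treated in Section~\ref{secSol} and insoluble ones in Section~\ref{secInsol}. The theorems are deduced in Section~\ref{secProof}, and Section~\ref{secConst} contains the constructions showing that all the listed groups occur.

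\section{Preliminaries}

For a finite group $X$ we write $F(X)$ for the Fitting subgroup, $O_p(X)$ and $O_{p'}(X)$ for the largest normal $p$-subgroup and $p'$-subgroup, and $O^{p'}(X)$ and $O^p(X)$ for the subgroups generated by the $p$-elements and by the $p'$-elements. A \emph{component} of $X$ is a subnormal quasisimple subgroup. A component centralises every normal subgroup that does not contain it, and $C_X(F(X))\leq F(X)$ if $X$ has no components.

\subsection{$G$-Oriented Graphs}

We fix one of the two $G$-invariant orientations of each pair $(\Gamma,G)\in\OG(2k)$. As $\Gamma$ is finite, connected and vertex-transitive, every vertex can be reached from every other by an oriented walk. An element of prime order greater than $k$ that fixes a vertex also fixes its out-neighbours. Hence every prime divisor of $|G_\alpha|$ is at most $k$.

Let $H$ be a finite group with subgroups $A$ and $B$ of index $k\geq2$, and let $\varphi\colon A\to B$ be an isomorphism. Call a subgroup $N\leq A$ \emph{invariant} if $N\unlhd H$ and $N^\varphi=N$. If the only invariant subgroup is trivial, we call $(H,A,B,\varphi)$ a \emph{faithful quadruple of index $k$}. The following lemma is standard, and is also part of \cite[Theorem 1.1]{XZ}.

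\begin{Lemma}\label{quad}
A group $H$ is a vertex stabiliser in $\OG(2k)$ if and only if there is a faithful quadruple $(H,A,B,\varphi)$ of index $k$. The local action is then the action of $H$ on the cosets of $B$.
\end{Lemma}

\begin{proof}
Let $H=G_\alpha$, and let $g\in G$ map $\alpha$ to an out-neighbour. Let $A$ and $B$ be the stabilisers in $H$ of $\alpha^{g^{-1}}$ and $\alpha^g$, and let $\varphi$ be conjugation by $g$. An invariant subgroup is normal in $\langle H,g\rangle=G$ and fixes a vertex, so it is trivial.

Conversely, form the HNN extension $\langle H,t\mid a^t=a^\varphi\ (a\in A)\rangle$. In this group $|HtH|=k|H|$ and $t^{-1}\notin HtH$. It is residually finite \cite{BT}, so it has a finite quotient $G$ into which $H\cup HtH\cup Ht^{-1}H$ maps injectively. In $G$ we have $H\cap H^{t^{-1}}=A$ and $H\cap H^t=B$. The core of $H$ in $G$ is therefore invariant, and so trivial. Thus the coset graph $\Cos(G,H,t)$ is connected, $G$-oriented and of valency $2k$, with the stated local action.
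\end{proof}

\subsection{Quoted Results}

We use three results from the literature. The first is due to Glauberman \cite{Gl}; see also \cite{PV}.

\begin{Theorem}\label{glaub}
A concentric $p$-group has nilpotency class at most $3$.
\end{Theorem}

Class $3$ occurs for every odd $p$. An example is the group of order $p^6$ with generators $a_1,\dots,a_6$ of order $p$ in which $[a_1,a_5]=a_3$, $[a_2,a_6]=a_4$, $[a_1,a_6]=a_2$ and all other pairs of generators commute.

The second result is due to Baumann \cite{Baumann} and Niles \cite{Niles}; see also \cite{Stell}.

\begin{Theorem}\label{push}
Let $M$ be a finite group with $M/O_2(M)\cong\SL_2(2^f)$, and let $U$ be a Sylow $2$-subgroup of $M$. Suppose that no nontrivial characteristic subgroup of $U$ is normal in $M$, and put $V=[O_2(M),O^2(M)]$. If $V\neq1$, then $V\leq Z(O_2(M))$ and $V/C_V(O^2(M))$ is the natural module of order $2^{2f}$.
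\end{Theorem}

The third depends on the classification of finite simple groups; see \cite[Section 3.5]{DM}.

\begin{Theorem}\label{degp}
A transitive group of prime degree $p$ either lies in $\AGL_1(p)$ or is $2$-transitive and almost simple. In the latter case it is projective, or it contains $\Alt(p)$, or it is $\PSL_2(11)$ or $M_{11}$ with $p=11$, or it is $M_{23}$ with $p=23$.
\end{Theorem}

\section{Stabilisers of Oriented Arcs}\label{secArcs}

In this section $p$ is an odd prime and $(\Gamma,G)\in\OG(2p)$. An \emph{oriented $j$-arc} is a sequence of $j+1$ vertices, each an out-neighbour of the one before. There are $|V\Gamma|p^j$ of these. Let $s\geq1$ be the largest integer such that $G$ is transitive on oriented $s$-arcs.

\begin{Lemma}\label{pprime}
The stabiliser of an oriented $s$-arc is a $p'$-group.
\end{Lemma}

\begin{proof}
Let $\sigma=(\alpha_0,\dots,\alpha_s)$ be an oriented $s$-arc. By the choice of $s$, the group $G_\sigma$ is intransitive on the $p$ out-neighbours of $\alpha_s$, so its $p$-elements fix them all. Hence $O^{p'}(G_\sigma)\leq O^{p'}(G_{\sigma'})$ for each oriented $s$-arc $\sigma'=(\alpha_1,\dots,\alpha_s,\beta)$. Repeating this along oriented walks, we find that $O^{p'}(G_\sigma)$ fixes every vertex.
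\end{proof}

For the rest of this section we assume that
\begin{equation}\label{hyp}
\text{$L$ is soluble, or $L$ is projective with $d=2$.}
\end{equation}
In the second case $p=q+1$ and $q\geq4$ is a power of $2$. Fix an oriented $s$-arc $(\alpha_0,\dots,\alpha_s)$ with stabiliser $S$, and let $X$ be the stabiliser of $(\alpha_1,\dots,\alpha_s)$. Then $|X:S|=p$, and $X$ is transitive on the out-neighbours of $\alpha_s$. The kernel $K$ of this action is a $p'$-group. A nontrivial normal subgroup of $X/K$ is transitive, so $K=O_{p'}(X)$, and hence $K\leq S$.

\begin{Lemma}\label{shunt}
Either $X/K\leq\AGL_1(p)$, or $\PSL_2(q)\leq X/K\leq L$. Moreover, some $g\in N_G(S)$ satisfies $\alpha_i^g=\alpha_{i+1}$ for $0\leq i<s$.
\end{Lemma}

\begin{proof}
We claim that all subgroups of index $p$ in $X/K$ are conjugate. This is clear if $X/K\leq\AGL_1(p)$. Otherwise the socle of $X/K$ is a $2$-transitive subgroup of $T=\PSL_2(q)$. It then contains two Sylow $2$-subgroups of $T$, and any two of these generate $T$. So $T\leq X/K$. A subgroup of index $p$ in $X/K$ meets $T$ in a subgroup of order $q(q-1)$, which contains exactly one Sylow $2$-subgroup of $T$. It is therefore the normaliser of that Sylow subgroup, and the claim follows.

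By the claim, $S$ is the stabiliser in $X$ of some out-neighbour $\alpha_{s+1}$ of $\alpha_s$. Thus $(\alpha_0,\dots,\alpha_s)$ and $(\alpha_1,\dots,\alpha_{s+1})$ both have stabiliser $S$, and we take $g$ mapping the first to the second.
\end{proof}

Fix such an element $g$, and put $E=O^{p'}(X)$. For $i\in\Z$ define
\[
\alpha_i=\alpha_0^{g^i},\qquad X_i=X^{g^{i-1}},\qquad E_i=E^{g^{i-1}}.
\]
Then $S$ fixes every $\alpha_i$, and $X_i=E_iS$ is the stabiliser of $(\alpha_i,\dots,\alpha_{i+s-1})$. For $0\leq j-i<s$ put
\[
Y_{i,j}=\langle X_i,\dots,X_j\rangle,\qquad N_{i,j}=\langle E_i,\dots,E_j\rangle .
\]
From now on we write $H=G_{\alpha_s}$.

\begin{Lemma}\label{window}
Let $0\leq j-i<s$. Then $Y_{i,j}$ is the stabiliser of $(\alpha_j,\dots,\alpha_{i+s-1})$ and has order $p^{j-i+1}|S|$. In particular, $H=Y_{1,s}$. Also $N_{i,j}=O^{p'}(Y_{i,j})$ and $Y_{i,j}=N_{i,j}S$. If $i<j$, then $N_{i,j-1}$ and $N_{i+1,j}$ are normal in $Y_{i,j}$.
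\end{Lemma}

\begin{proof}
We use induction on $j-i$, the case $i=j$ being clear. The stabiliser of $(\alpha_j,\dots,\alpha_{i+s-1})$ has order $p^{j-i+1}|S|$ and contains $Y_{i,j}$. It contains $Y_{i+1,j}$ with index $p$. Since $Y_{i+1,j}$ fixes $\alpha_{i+s}$ and $X_i$ does not, this stabiliser equals $Y_{i,j}$.

If a subgroup $Y'$ has index $p$ in a group $Y$ and has core $Y''$, then $Y'/Y''$ embeds in $\Sym(p-1)$. Hence $O^{p'}(Y')=O^{p'}(Y'')$ is normal in $Y$. Therefore $N_{i,j-1}$ and $N_{i+1,j}$ are normal in $Y_{i,j}$, and so is their product $N_{i,j}$. It follows that $Y_{i,j}=N_{i,j}S$. As $N_{i,j}$ is generated by $p$-elements, it equals $O^{p'}(Y_{i,j})$.
\end{proof}

\begin{Lemma}\label{core}
The following hold.
\begin{enumerate}
\item[(a)] No nontrivial subgroup of $S$ normalised by $g$ is normal in $X$. In particular, no nontrivial characteristic subgroup of $S$ is normal in $X$.
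\item[(b)] $\bigcap_{i\in\Z}C_S(E_i)=1$.
\item[(c)] Each normal subgroup of $X$ lies in $K$ or contains $E$.
\item[(d)] $C_K(F(K))\leq F(K)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{window} we have $G=\langle H,g\rangle=\langle X,g\rangle$, and this gives (a). The intersection in (b) is normalised by $g$ and $S$ and centralised by $E$, so it is trivial by (a). A normal subgroup of $X$ not contained in $K$ has order divisible by $p$. It therefore contains every Sylow $p$-subgroup of $X$, which gives (c). Finally, $S/K$ is soluble by Lemma~\ref{shunt}, so $S$ and $K$ have the same components. Their product is characteristic in $S$ and normal in $X$. Hence $K$ has no components, and (d) follows.
\end{proof}

\section{Soluble Local Action}\label{secSol}

We keep the notation of Section~\ref{secArcs}. Our first task is to identify $E$.

\begin{Proposition}\label{Esol}
Suppose that $X/K\leq\AGL_1(p)$. Then either $|E|=p$, or $p=3$, $X/K\cong\Sym(3)$ and $E\cong\Alt(4)$.
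\end{Proposition}

\begin{proof}
Suppose first that $E$ centralises $F(K)$. Then $[K,E]\leq K\cap E\leq F(K)$ by Lemma~\ref{core}(d). Thus each $p$-element of $X$ acts trivially on both $F(K)$ and $K/F(K)$, and so centralises the $p'$-group $K$. Hence $E\cap K$ is a central subgroup of index $p$ in $E$. So $E$ is abelian, and $|E|=p$.

Suppose now that $[Q,E]\neq1$, where $Q=O_r(K)$ for some prime $r$. Put $U=O_r(S)$, so that $U\cap K=Q$. By Lemma~\ref{core}(a) we have $U\neq Q$. Since $[U,K]\leq Q$, Lemma~\ref{core}(c) shows that $E$ centralises $K/Q$. As above, it follows that $|EQ/Q|=p$. Thus $EU/Q$ is a Frobenius group with kernel of order $p$ and cyclic complement $U/Q$, and $EU\cap K=Q$.

By Lemma~\ref{core}(c) we have $C_X(Q)\leq K$. Hence $\Omega_1(Z(U))$ lies in the elementary abelian group $Y=\Omega_1(Z(Q))$. Since $\Omega_1(Z(U))$ is not normal in $X=ES$, the group $E$ does not centralise $Y$. So $C_X(Y)\leq K$, and $EU/Q$ acts faithfully on $Y$.

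Let $J(U)$ be generated by the elementary abelian subgroups of $U$ of largest order. If $J(U)\leq Q$, then $J(U)=J(Q)$ is normal in $X$, contrary to Lemma~\ref{core}(a). So one of these subgroups, say $D$, contains an element $x\notin Q$. As $U/Q$ is cyclic, $|D:D\cap Q|=r$. The group $(D\cap Q)Y$ is elementary abelian, so the maximality of $|D|$ gives $|Y:Y\cap D|\leq r$. Thus $x$ acts on $Y$ as a transvection.

Let $a\in E$ have order $p$. The images of $x$ and $x^a$ generate a Frobenius subgroup of order $pr$ in $EU/Q$. This subgroup acts trivially on $Y/Y_0$, where $Y_0=[Y,x][Y,x^a]$ has order at most $r^2$. By coprime action, its elements of order $p$ act nontrivially on $Y_0$, and so it acts faithfully on $Y_0$. Two elements of order $r$ in $\GL_2(r)$ generate either an $r$-group or $\SL_2(r)$. Hence $pr=r(r^2-1)$, which forces $r=2$ and $p=3$.

Since $p=3$, the group $S$ is a $2$-group. So $U=S$, $Q=K$, $X/Q\cong\SL_2(2)$ and $E=O^2(X)$. By Theorem~\ref{push}, the group $V=[Q,E]$ lies in $Z(Q)$, and $|V/C_V(E)|=4$. Since $V=[V,E]$ and $E$ acts on $V$ as a group of order $3$, we have $C_V(E)=1$. Finally, $V\langle a\rangle$ is normal in $Q\langle a\rangle$, so it contains all the $3$-elements of $X$. Thus $E=V\langle a\rangle\cong\Alt(4)$.
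\end{proof}

We treat the two possibilities for $E$ in turn.

\subsection{Soluble Local Action: $E$ cyclic}

\begin{Theorem}\label{cyclic}
If $|E|=p$, then $H\cong P\rtimes\C$ for some concentric $p$-group $P$ of order $p^s$ and some admissible cyclic code $\C$.
\end{Theorem}

\begin{proof}
Let $E=\langle a_1\rangle$ and put $a_i=a_1^{g^{i-1}}$. By Lemma~\ref{window} and induction, $N_{i,j}=N_{i,j-1}\langle a_j\rangle$ is a $p$-group. Its order is $|Y_{i,j}:S|=p^{j-i+1}$. Conjugation by $g$ maps $a_i$ to $a_{i+1}$, so $P=N_{1,s}$ is concentric, and $H=P\rtimes S$.

Define $\chi_i\colon S\to\F_p^\times$ by $a_i^x=a_i^{\chi_i(x)}$, and let $n$ be the order of $g$. Then $\chi_{i+n}=\chi_i$ and $\chi_{i+1}(x^g)=\chi_i(x)$. So the image of the homomorphism $x\mapsto(\chi_1(x),\dots,\chi_n(x))$ is a cyclic code $\C$, and it is admissible for $P$. This homomorphism is injective by Lemma~\ref{core}(b).
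\end{proof}

\subsection{Soluble Local Action: $E\cong\Alt(4)$}

Suppose now that $p=3$, $X/K\cong\Sym(3)$ and $E\cong\Alt(4)$. Then $X_i$ induces the full automorphism group $\Sym(4)$ on $E_i$. Put
\[
V_i=O_2(E_i),\qquad C_i=C_{X_i}(E_i).
\]
Then $C_i\leq S$, $S/C_i\cong D_8$ and $C_S(V_i)=V_i\times C_i$. Also $[V_i,S]=\langle z_i\rangle$ for an involution $z_i\in Z(S)\setminus C_i$. Let $n$ be the length of the orbit of $z_1$ under $\langle g\rangle$, so that $z_i=z_j$ exactly when $i\equiv j\pmod n$.

We first determine $S$. Decompositions of this kind are familiar from work on pushing up \cite{Gl,Niles}.

\begin{Lemma}\label{Sstructure}
The group $\langle V_i:i\in\Z\rangle$ is nonabelian. For each $i$ there is a subgroup $\Delta_i\cong D_8$ containing $V_i$ such that $S=\Delta_i\times C_i$. If $i\not\equiv j\pmod n$, then $[\Delta_i,\Delta_j]=1$ and $z_j\in C_i$. Moreover $S\cong D_8^n\times\Z_2^\ell$ for some $\ell\geq0$.
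\end{Lemma}

\begin{proof}
Put $W=\langle V_i:i\in\Z\rangle$. If $W$ centralises $V_1$, then $[W,E_1]\leq[V_1C_1,E_1]=V_1\leq W$. In that case $W$ is normal in $X$, contrary to Lemma~\ref{core}(a). So $[V_1,V_h]\neq1$ for some $h$. This commutator subgroup lies in $\langle z_1\rangle\cap\langle z_h\rangle$, so $z_1=z_h$. Hence $\Delta_1=V_1V_h$ is a normal subgroup of $S$ isomorphic to $D_8$, with centre $\langle z_1\rangle$. As $z_1\notin C_1$, we have $\Delta_1\cap C_1=1$, and so $S=\Delta_1\times C_1$. Put $\Delta_i=\Delta_1^{g^{i-1}}$. Then
\[
S=\Delta_i\times C_i,\qquad [\Delta_i,S]=\langle z_i\rangle,\qquad C_S(\Delta_i)=\langle z_i\rangle\times C_i .
\]

If $i\not\equiv j\pmod n$, then $[\Delta_i,\Delta_j]\leq\langle z_i\rangle\cap\langle z_j\rangle=1$, and so $z_j\in\Delta_j'\leq C_S(\Delta_i)'\leq C_i$. It follows that $z_1,\dots,z_n$ are independent, and that $\Delta=\Delta_1\cdots\Delta_n$ is a direct product. Since $S$ induces inner automorphisms on each $\Delta_i$, we have $S=\Delta C_S(\Delta)$.

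If $i\equiv j\pmod n$, then $[\Delta_j,S]\leq\Delta_i$. So the projection of $\Delta_j$ to $C_i$ is central, that is, $\Delta_j\leq\Delta_iZ(S)$. Thus $C_S(\Delta)$ centralises $\Delta_j$ for every $j\in\Z$. The squares of its elements therefore lie in every $C_j$, and are trivial by Lemma~\ref{core}(b). So $C_S(\Delta)$ is elementary abelian, and the last assertion follows.
\end{proof}

\begin{Lemma}\label{commute}
If $0\leq j-i<s$, then $E_i,\dots,E_j$ are normal in $Y_{i,j}$ and commute pairwise.
\end{Lemma}

\begin{proof}
We use induction on $j-i$, and may assume that $i<j$. Since $\Alt(4)$ has trivial centre, $N_{i,j-1}=E_i\times\dots\times E_{j-1}$, and $E_i$ is the centraliser in this group of $E_{i+1}\cdots E_{j-1}$. Now $X_j$ normalises $N_{i,j-1}$ by Lemma~\ref{window}, and it normalises $E_{i+1},\dots,E_{j-1}$ by induction. So $X_j$ normalises $E_i$. In the same way $X_i$ normalises $E_j$. Hence all of $E_i,\dots,E_j$ are normal in $Y_{i,j}$.

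It remains to show that $E_i\cap E_j=1$. We have $E_i\neq E_j$, because $Y_{i,j}\neq Y_{i,j-1}$. So if the intersection is nontrivial, then $V_i=V_j$. In that case $V_i,\dots,V_{j-1}$ include all the conjugates of $V_i$ under $\langle g\rangle$. They commute pairwise, contrary to Lemma~\ref{Sstructure}.
\end{proof}

\begin{Theorem}\label{symfour}
If $E\cong\Alt(4)$, then $H\cong\Sym(4)^s\times D_8^m\times\Z_2^\ell$ for some $m,\ell\geq0$.
\end{Theorem}

\begin{proof}
In this proof all subscripts lie in $\{1,\dots,s\}$. By Lemma~\ref{commute}, $N_{1,s}=E_1\times\dots\times E_s$, with each factor normal in $H$. In particular $z_1,\dots,z_s$ are distinct, so $s\leq n$.

Choose an involution $d_i\in\Delta_i\setminus V_i$. For $j\neq i$ we have $d_i\in\langle z_j\rangle\times C_j$. Let $e_i$ be the product of $d_i$ and all those $z_j$ with $j\neq i$ for which $d_i\notin C_j$. By Lemma~\ref{Sstructure}, the $e_i$ are commuting involutions, $e_i$ centralises $E_j$ for $j\neq i$, and $e_i$ acts on $E_i$ as $d_i$ does. So the groups $F_i=E_i\langle e_i\rangle$ commute pairwise, and $F_i$ maps isomorphically onto $\Aut(E_i)\cong\Sym(4)$.

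It follows that $F_1\times\dots\times F_s$ is a complement in $H$ to $R=C_H(N_{1,s})$. Now $R$ is a normal $2$-subgroup of $H$, so it lies in $S$, and hence in each $C_i$. Thus $R$ centralises each $\Delta_i$, and so each $e_i$. Therefore $H=F_1\times\dots\times F_s\times R$, and the Sylow $2$-subgroup $S$ of $H$ is isomorphic to $D_8^s\times R$. By Lemma~\ref{Sstructure} and the Krull--Remak--Schmidt theorem, $R\cong D_8^{n-s}\times\Z_2^\ell$.
\end{proof}

\section{Insoluble Local Action}\label{secInsol}

\subsection{Insoluble Local Action: non-projective groups}

Here we work directly with a faithful quadruple. For alternating and symmetric local actions the argument does not need the out-valency to be prime.

\begin{Theorem}\label{simple}
Let $H$ be a vertex stabiliser of a pair in $\OG(2k)$ whose local action $L$ has socle $T$. Then the following hold, for some $s\geq1$ and $m\geq0$.
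\begin{enumerate}
\item[(a)] If $T=\Alt(k)$ with $k\geq6$, then $H\cong W_k(s,m,\C)$ for some cyclic code $\C$ over $\Z_2$.
\item[(b)] If $(T,k)$ is $(\PSL_2(11),11)$, $(M_{11},11)$ or $(M_{23},23)$, then $H\cong T^s\times T_0^m$, where $T_0$ is $\Alt(5)$, $M_{10}$ or $M_{22}$ respectively.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $(H,A,B,\varphi)$ be as in Lemma~\ref{quad}, and let $K_A$ and $K_B$ be the cores of $A$ and $B$ in $H$. Then $H/K_B=L$.

\smallskip\noindent\emph{Step 1: $H/K_A$ has socle $T$, and $F(H)=F(A)=F(B)=1$.}
No subgroup of $\Sym(k-1)$ has $T$ as a composition factor. So the multiplicity of $T$ as a composition factor of $B$ is one less than its multiplicity in $H$. The same then holds for $A\cong B$, and so $T$ is a composition factor of $H/K_A$. It follows, using Theorem~\ref{degp} in case (b), that $H/K_A$ is almost simple with socle $T$. In case (b) both $H/K_A$ and $H/K_B$ equal $T$.

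The groups $A/K_A$ and $B/K_B$ are almost simple with socle $M$, where $M$ is $\Alt(k-1)$, $\Alt(5)$, $\Alt(6)$ or $M_{22}$ for the four choices of $T$. Hence $F(H)=F(K_A)=F(A)$, and likewise $F(H)=F(B)$. So $F(H)$ is invariant, and is trivial.

\smallskip\noindent\emph{Step 2: the components of $A$ and $B$.}
The components of $K_A$ are components of both $H$ and $A$. Any other component of $H$ or of $A$ lies in $C_H(K_A)$. As $Z(K_A)=1$, this centraliser embeds as a normal subgroup of $H/K_A$. So there are two possibilities.
\begin{enumerate}
\item[(i)] $C_H(K_A)=1$, and $H$ and $A$ have the same components.
\item[(ii)] $H$ has exactly one component $T_A$ outside $K_A$. Here $T_A\cong T$ is normal in $H$, $H=AT_A$, and the only component of $A$ outside $K_A$ is $\soc(T_A\cap A)\cong M$.
\end{enumerate}
The same alternatives apply to $B$. Counting the components isomorphic to $T$ shows that $A$ and $B$ fall into the same case. In case (i) the group $\soc(H)$ would be invariant. So (ii) holds for both, with components $T_A$ and $T_B$ say.

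\smallskip\noindent\emph{Step 3: the socle of $H$.}
For a component $R$ of $H$, put $R(A)=\soc(R\cap A)$ and $R(B)=\soc(R\cap B)$. These run over the components of $A$ and of $B$. So there is a permutation $\pi$ of the components of $H$ with $R(A)^\varphi=R^\pi(B)$. If $R$ is normal in $H$, then $R^\pi$ is normalised by $B$, and hence by $BT_B=H$.

Let $R_1=T_B,R_2,\dots,R_n$ be the cycle of $\pi$ through $T_B$. Each $R_i$ is normal in $H$. If $T_A$ were not in this cycle, we would have $T\cong R_1\cong\dots\cong R_n\cong R_1(B)\cong M$, which is false. So $T_A=R_s$ for some $s$. Then $R_1,\dots,R_s$ are isomorphic to $T$, and the other $m=n-s$ members of the cycle are isomorphic to $M$. The product of the components outside the cycle is invariant, and so is trivial. Therefore
\[
R_1\times\dots\times R_n\leq H\leq\Aut(R_1)\times\dots\times\Aut(R_n).
\]

\smallskip\noindent\emph{Step 4: the group $H$.}
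Since $H=AT_A=BT_B$, the groups $H$, $A$ and $B$ have the same image in $\prod_i\Out(R_i)$. Also $\varphi$ carries the action of $A$ on $R_i(A)$ to the action of $B$ on $R_{i+1}(B)$, with subscripts read modulo $n$. Note that $\Sym(6)$ and $M_{10}$ are normal in $\Aut(\Alt(6))$, so they are preserved by every isomorphism between copies of $\Alt(6)$.

Suppose that $T=\Alt(k)$. Then $H$ acts on $R_1$ as a subgroup of $\Sym(k)$, and $A$ acts on $R_s(A)$ as a subgroup of $\Sym(k-1)$. Applying $\varphi$ repeatedly gives $H\leq\Sym(k)^s\times\Sym(k-1)^m$. Let $\varepsilon(h)\in\Z_2^n$ be the sequence of parities of $h$. An element of $A$ has the same parity on $R_s(A)$ as on $R_s$, and similarly for $B$ and $R_1$. Hence $\varepsilon(h^\varphi)$ is the cyclic shift of $\varepsilon(h)$ for all $h\in A$. So $\C=\varepsilon(H)=\varepsilon(A)=\varepsilon(B)$ is a cyclic code, and $H=W_k(s,m,\C)$.

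Suppose that $T$ is $\PSL_2(11)$ or $M_{23}$. Then $H=R_1\times K_B$ and $A=R_s(A)\times K_A$. Applying $\varphi$ repeatedly shows that $H$ induces only inner automorphisms on every $R_i$. So $H\cong T^s\times M^m$.

Finally suppose that $T=M_{11}$. Then $\Out(T)=1$, and $A$ acts on $R_s(A)$ as $M_{10}$. Hence $H=M_{11}^s\times H_0$ with $\Alt(6)^m\leq H_0\leq M_{10}^m$. Let $\C$ be the image of $H_0$ in $(M_{10}/\Alt(6))^m=\Z_2^m$. Compare the action of $A$ on $R_s(A),\dots,R_n(A)$ with that of $B$ on $R_{s+1}(B),\dots,R_n(B),R_1(B)$. This gives $\Z_2\oplus\C=\C\oplus\Z_2$ inside $\Z_2^{m+1}$. By induction on $j$, it follows that $\C$ contains the $j$th unit vector for $1\leq j\leq m$. So $H_0=M_{10}^m$.
\end{proof}

\subsection{Insoluble Local Action: projective lines}

We return to the notation of Section~\ref{secArcs}.

\begin{Proposition}\label{line}
If $L$ is projective with $d=2$, then $|E|$ is bounded in terms of $p$.
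\end{Proposition}

\begin{proof}
By Lemma~\ref{shunt} and Proposition~\ref{Esol}, we may assume that $EK/K=T=\SL_2(q)$, where $q=p-1$. Then $F(S/K)$ is a Sylow $2$-subgroup of $T$, and is a minimal normal subgroup of $S/K$. For each odd prime $r$ we have $O_r(S)=O_r(K)$, and this group is trivial by Lemma~\ref{core}(a). Put $U=O_2(S)$ and $Q=U\cap K=O_2(X)$. If $U=Q$, then $U=1$ in the same way. Then $F(K)=1$, so $K=1$ by Lemma~\ref{core}(d), which contradicts $F(S/K)\neq1$. Hence $UK/K=F(S/K)$.

Since $[U,K]\leq Q$, Lemma~\ref{core}(c) gives $[E,K]\leq Q$. The group $E$ is perfect, by Lemma~\ref{core}(c) applied to $E'$. So $EQ/Q$ is a perfect central extension of $T$. The Schur multiplier of $T$ has order at most $2$, and $O_2(X/Q)=1$. Therefore $M=EQ$ satisfies $M/Q\cong T$, and $EK/Q=M/Q\times K/Q$. The projection of $U/Q$ to $K/Q$ is a normal $2$-subgroup, and so is trivial. Thus $U$ is a Sylow $2$-subgroup of $M$. Also $E=O^2(M)$.

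A characteristic subgroup of $U$ that is normal in $M$ is normal in $MS=X$, and so is trivial by Lemma~\ref{core}(a). By Theorem~\ref{push}, the group $V=[Q,E]$ satisfies $|V/C_V(E)|\leq q^2$. Also $E/V$ is a perfect central extension of $T$. Hence $E$ is a perfect central extension of the group $E/C_V(E)$, whose order is at most $2q^2|T|$. This bounds $|E|$ in terms of $q$.
\end{proof}

\section{Proofs of Theorems \ref{six}, \ref{prime} and \ref{bounded}}\label{secProof}

\begin{proof}[Proof of Theorems $\ref{six}$ and $\ref{prime}$]
Let $(\Gamma,G)\in\OG(2p)$, with $p$ an odd prime. If $L$ is soluble, as it always is for $p=3$, then Proposition~\ref{Esol} and Theorems~\ref{cyclic} and~\ref{symfour} show that $G_\alpha$ is one of the listed groups. If $L$ is insoluble and not projective, then this follows from Theorems~\ref{degp} and~\ref{simple}. Conversely, all the listed groups occur, by Lemma~\ref{quad} and Constructions~\ref{conCode}--\ref{conSimple} below.
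\end{proof}

\begin{proof}[Proof of Theorem $\ref{bounded}$]
Part (b) follows from Lemma~\ref{quad} and Lemma~\ref{lemComposite} below. For part (a), a concentric $p$-group has class at most $3$ by Theorem~\ref{glaub}. It is generated by elements of order $p$, so its exponent divides $p^3$. The assertion is now clear for the groups in Theorems~\ref{six} and~\ref{prime}.

Suppose that $L$ is projective with $d=2$. By Lemma~\ref{core}(b), the Hall $p'$-subgroup $S$ of $H$ embeds in a direct power of $\Aut(E)$. By Proposition~\ref{line}, its exponent and the classes of its Sylow subgroups are bounded in terms of $p$. It remains to show that a Sylow $p$-subgroup $P$ of $H$ is concentric.

Take $A$, $B$ and $g$ as in the proof of Lemma~\ref{quad}. The group $P$ is transitive on the cosets of $A$ and on those of $B$, so $P\cap A$ and $P\cap B$ are Sylow subgroups of $A$ and $B$. After multiplying $g$ by an element of $B$, we may assume that $(P\cap A)^g=P\cap B$. The group $\langle P,g\rangle$ is vertex-transitive, so it normalises no nontrivial subgroup of $P$. Thus $P$ belongs to a faithful quadruple of index $p$, with cyclic local action. By Lemma~\ref{quad}, Proposition~\ref{Esol} and Theorem~\ref{cyclic}, $P$ is concentric.
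\end{proof}

\section{Constructions}\label{secConst}

In this section we give the faithful quadruples needed above. They are summarised in Table~\ref{table}, where $T$ and $T_0$ are as in Theorem~\ref{simple}(b).

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Valency & Stabiliser & Local action & Construction\\
\hline
$2p$ & $P\rtimes\C$ & in $\AGL_1(p)$ & \ref{conCode}\\
$6$ & $\Sym(4)^s\times D_8^m\times\Z_2^\ell$ & $\Sym(3)$ & \ref{conFour}\\
$2k$, $k\geq6$ & $W_k(s,m,\C)$ & $\Alt(k)$ or $\Sym(k)$ & \ref{conSimple}\\
$22$, $46$ & $T^s\times T_0^m$ & $T$ & \ref{conSimple}\\
$2k$, $k$ composite & a wreath product & imprimitive & \ref{conComposite}\\
\hline
\end{tabular}
\caption{Constructions of vertex stabilisers.}\label{table}
\end{table}

Our results leave the following questions open.

\begin{Problem}
Does Theorem~$\ref{bounded}$\textup{(a)} hold for projective local actions with $d\geq3$?
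\end{Problem}

\begin{Problem}
For composite $k$, is the exponent of a vertex stabiliser in $\OG(2k)$ bounded in terms of $k$?
\end{Problem}

\subsection{Constructions with Soluble Local Action}

\begin{Construction}\label{conCode}
Let $H=P\rtimes\C$ be as in Definition~$\ref{defs}$, and write $P_{i,j}=\langle a_i,\dots,a_j\rangle$. Put $A=P_{1,s-1}\C$ and $B=P_{2,s}\C$. Define $\varphi$ by $a_i^\varphi=a_{i+1}$ for $i<s$, and by $(c^\varphi)_{i+1}=c_i$ for $c\in\C$.
\end{Construction}

\begin{Lemma}
Construction~$\ref{conCode}$ gives a faithful quadruple of index $p$.
\end{Lemma}

\begin{proof}
The codeword $c^\varphi$ acts on $a_{i+1}$ as $c$ acts on $a_i$, so $\varphi$ is an isomorphism. Let $N$ be invariant, so that $N_0=N\cap P=O_p(N)$ is also invariant. Suppose that $N_0\leq P_{1,j}$ with $1\leq j<s$. Then $N_0\leq P_{1,j}\cap P_{2,j+1}=P_{2,j}$, and applying $\varphi^{-1}$ gives $N_0\leq P_{1,j-1}$. Starting from $j=s-1$, we obtain $N_0=1$. So $N$ is a normal $p'$-subgroup of $H$. It therefore lies in $\C$ and centralises $a_1$, that is, $c_1=1$ for all $c\in N$. As $N$ is invariant under the shift, $N=1$.
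\end{proof}

\begin{Construction}\label{conFour}
Let $D$ be a Sylow $2$-subgroup of $\Sym(4)$, with centre $\langle z\rangle$, and let $V=O_2(\Sym(4))$. Let $\theta\in\Aut(D)$ interchange the two four-subgroups of $D$. Put $n=s+m$ and
\[
H=\Sym(4)^s\times D^m\times\langle c_1,\dots,c_\ell\rangle,
\]
where the last factor is $\Z_2^\ell$. Write $z_i$ for the copy of $z$ in the $i$th coordinate. Let $A$ consist of the elements whose $s$th coordinate lies in $D$, and $B$ of those whose first coordinate lies in $D$. Define $\varphi$ by
\[
(x_1,\dots,x_n)\mapsto(x_n^\theta,x_1,\dots,x_{n-1}),\qquad c_1\mapsto c_1z_1,\qquad c_j\mapsto c_jc_{j-1}\quad(j>1).
\]
\end{Construction}

\begin{Lemma}
Construction~$\ref{conFour}$ gives a faithful quadruple of index $3$.
\end{Lemma}

\begin{proof}
Since $z_1$ is central in $B$, the map $\varphi$ is an isomorphism. Suppose that $N\neq1$ is invariant. The minimal normal subgroups of $H$ are $2$-groups, so $N$ meets the centre $Z=\langle z_1,\dots,z_n,c_1,\dots,c_\ell\rangle$ of a Sylow $2$-subgroup nontrivially. The group $N_0=N\cap Z$ satisfies $N_0^\varphi=N_0$.

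Suppose that $z_1$ occurs in no element of $N_0$. For $i<n$, the exponent of $z_{i+1}$ in $y^\varphi$ is that of $z_i$ in $y$, so no $z_i$ occurs. For $y\in N_0$, the exponent of $z_1$ in $y^\varphi$ is then that of $c_1$ in $y$. Also, for $j<\ell$, the exponent of $c_j$ in $y^\varphi$ is the sum of those of $c_j$ and $c_{j+1}$ in $y$. So no $c_j$ occurs either, and $N_0=1$, a contradiction.

Hence some element of $N$ has first coordinate $z$. Taking commutators, we see that $N$ contains the copy of $V$ in the first coordinate. Applying $\varphi^n$, it also contains the copy of $V^\theta$. The normal closure of $V^\theta$ is the whole first factor $\Sym(4)$, which does not lie in $B$. This is a contradiction.
\end{proof}

\subsection{Constructions with Insoluble Local Action}

\begin{Construction}\label{conSimple}
Let $H$ be $W_k(s,m,\C)$ or $T^s\times T_0^m$, as in Theorem~$\ref{simple}$. Regard each coordinate as a permutation of $\{1,\dots,k\}$, with the last $m$ coordinates fixing $k$. Let $A$ consist of the elements whose $s$th coordinate fixes $k$, and $B$ of those whose first coordinate fixes $k$. Let $\varphi$ be the cyclic shift of the $s+m$ coordinates.
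\end{Construction}

\begin{Lemma}
Construction~$\ref{conSimple}$ gives a faithful quadruple of index $k$.
\end{Lemma}

\begin{proof}
A nontrivial invariant subgroup $N$ contains a minimal normal subgroup of $H$, and this is supported on one coordinate. After shifting, we find that $N$ meets the copy of $T$ in the first coordinate nontrivially. So $N$ contains this copy, which does not lie in $B$. This is a contradiction.
\end{proof}

\subsection{Composite Out-Valency}

The last construction uses the action of $\Z_r\wr\Z_n$ on the vertices of one of Praeger's digraphs \cite{Praeger}.

\begin{Construction}\label{conComposite}
Let $k=rb$, with $r$ prime and $b\geq r$. Let $m\geq1$, $n=2m+1$ and $\Omega=\Z_n\times\Z_r^m$. Let $\tau$ be the permutation $(i,x)\mapsto(i+1,x)$ of $\Omega$. For $j\in\Z_n$, let $\rho_j$ add $1$ to the entry $x_{j-i}$ of $(i,x)$ if $j-i\in\{1,\dots,m\}$, and fix $(i,x)$ otherwise. Put $R=\langle\rho_1,\dots,\rho_m\rangle$ and $\omega=(m,0)$, and define
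\begin{align*}
H&=\Sym(b)^\Omega\rtimes R,\\
A&=\{f\rho\in H: f(\omega)\in\Sym(b-1),\ \rho\in\langle\rho_1,\dots,\rho_{m-1}\rangle\},\\
B&=\{f\rho\in H: f(\omega^\tau)\in\Sym(b-1),\ \rho\in\langle\rho_2,\dots,\rho_m\rangle\}.
\end{align*}
Let $\varphi$ be conjugation by $\tau$ in $\Sym(b)\wr\Sym(\Omega)$.
\end{Construction}

\begin{Lemma}\label{lemComposite}
Construction~$\ref{conComposite}$ gives a faithful quadruple of index $k$. The Sylow $r$-subgroups of $H$ have class greater than $m$, and each extension of $\Z_r^u$ by $\Z_r^v$ embeds in $H$ when $m$ is large enough.
\end{Lemma}

\begin{proof}
The $\rho_j$ form a basis of an elementary abelian group of order $r^n$, and $\rho_j^\tau=\rho_{j+1}$. The group $R$ fixes both $\omega$ and $\omega^\tau$. Hence $A$ and $B$ are subgroups of index $rb$, and $A^\tau=B$.

An invariant subgroup $N$ is normal in $\langle H,\tau\rangle$. Its image in $R$ lies in $R\cap R^{\tau^m}=1$, so $N\leq\Sym(b)^\Omega$. The projection of $N$ to the coordinate $\omega$ is normal in $\Sym(b)$ and lies in $\Sym(b-1)$, so it is trivial. Since $\langle R,\tau\rangle$ is transitive on $\Omega$, we conclude that $N=1$.

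The group $R\cong\Z_r^m$ is regular on $\{0\}\times\Z_r^m$, and $r\leq b$. So $H$ contains the regular wreath product $\Z_r\wr\Z_r^m$. This has class greater than $m$, because $(\rho_1-1)\cdots(\rho_m-1)\neq0$ in the group algebra $\F_r[R]$. If $r^{m-v}\geq u\geq1$, then it contains $\Z_r^u\wr\Z_r^v$, and hence every extension of $\Z_r^u$ by $\Z_r^v$, by the Kaloujnine--Krasner embedding theorem.
\end{proof}

\end{document}
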